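\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{finalremark}[theorem]{Final remark}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\cA{{\mathcal A}}
\def\cH{{\mathcal H}}
\def\cS{{\mathcal S}}
\def\ind{\operatorname{ind}}
\def\pf#1{\medskip\noindent{\bf #1:} }
\def\pfend{\hfill$\blacksquare$\medskip}
\def\heading#1#2{\bigskip\begin{center}#1. {\it #2}\end{center}
\setcounter{section}{#1}\setcounter{theorem}{0}}

\begin{document}
\title{On scalar-flat manifolds with torsion-free fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $M$ be a closed scalar-flat manifold of dimension $\geq 5$ which carries no metric of positive scalar curvature. For simply-connected $M$ Dessai found a restriction on the cohomology ring and the first Pontrjagin class. We extend it to all torsion-free fundamental groups, with no orientability or $Spin$ assumption. In particular, $M$ is flat or its first real Pontrjagin class is non-zero. All non-flat factors of the universal cover have special holonomy. Factors which are excluded in the simply-connected case do occur, and we give the sharp bound for their number.
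\end{abstract}

\heading{1}{Introduction}

A closed connected Riemannian manifold is {\it strongly scalar-flat} if its scalar curvature is zero and the underlying manifold has no metric of positive scalar curvature. Bourguignon showed that such a manifold is Ricci-flat (cf. \cite{Be87}, 4.49). Flat manifolds and $K3$-surfaces are the basic examples.

For simply-connected manifolds of dimension $\geq5$ Futaki \cite{Fu93} deduced from Stolz' theorem \cite{St92} that every de Rham factor is K\"ahler or has holonomy $Spin(7)$. Building on this, Dessai (\cite{De01}, Th. 2.1) found closed forms $\omega$ and $\Omega$ of degree $2$ and $4$ with
\begin{equation}\label{dessai}
\langle e^{[\omega]}\cdot e^{[\Omega]}\cdot p_1(M),\mu_M\rangle\neq0 .
\end{equation}

Work on other fundamental groups has relied on the Rosenberg index. Dessai (\cite{De01}, Final remark) and Botvinnik-McInnes \cite{BoMc99} consider finite groups which satisfy the Gromov-Lawson-Rosenberg conjecture. Schick-Wraith \cite{ScWr21} and Tony \cite{To25} show that the universal cover of a scalar-flat $Spin$-manifold with non-zero Rosenberg index has a parallel spinor.

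In Theorem \ref{main} we generalize (\ref{dessai}) to all manifolds of dimension $\geq5$ with torsion-free fundamental group. One consequence is

\begin{theorem}\label{first}
Let $M$ be a closed connected scalar-flat manifold of dimension $\geq5$ with torsion-free fundamental group and vanishing first real Pontrjagin class. Then either $M$ is flat or $M$ admits a metric of positive scalar curvature.
\end{theorem}

If $M$ is $Spin$ this consequence can also be assembled from \cite{To25}, the theorem of Stolz-Jung recalled in Section 4 and the injectivity of the assembly map. Theorem \ref{main} needs more, even for $Spin$-manifolds. The difficulty is that a strongly scalar-flat manifold may have a finite cover with positive scalar curvature, so that Futaki's theorem does not apply to the compact factor of the universal cover. In fact his conclusion fails, since holonomy $G_2$ occurs. We replace it by a sharp inequality (see Theorem \ref{holonomy}). Both theorems rest on a necessary and sufficient condition for positive scalar curvature in terms of the parallel spinors (see Theorem \ref{criterion}).

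Section 2 contains the statements. In Section 3 we formulate the condition just mentioned and deduce the results from it. The condition itself is established in Section 4.

\heading{2}{Topology for torsion-free fundamental groups}

From now on $M$ is a smooth closed connected manifold of dimension $n$ with fundamental group $\pi$. It need not be orientable, and $\mu_M$ denotes its fundamental class with twisted coefficients.

\begin{theorem}\label{main}
Let $M$ be strongly scalar-flat and not flat, with $n\geq5$. Assume that $\pi$ is torsion-free and let $k$ be its cohomological dimension. Then there are a closed $4$-form $\Omega$ and a closed form $\theta$ of degree $\leq 4k+2$, the latter with values in the orientation bundle, such that
$$\langle[\theta]\cdot e^{[\Omega]}\cdot p_1(M),\mu_M\rangle\neq0.$$
Both forms may be chosen parallel.
\end{theorem}

Theorem \ref{first} is immediate from this. To recover (\ref{dessai}) let $M$ be simply-connected. Then $k=0$ and $\theta$ has degree $0$ or $2$. In the first case take $\omega=0$. In the second case the polynomial $t\mapsto\langle e^{t[\theta]}e^{[\Omega]}p_1(M),\mu_M\rangle$ has a non-zero linear term, so a suitable $\omega=t\theta$ will do.

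By Cheeger-Gromoll \cite{ChGr71} the universal cover of a closed Ricci-flat manifold is a Riemannian product $N\times\R^k$, where $N$ is closed and simply-connected. For torsion-free $\pi$ this $k$ is the cohomological dimension (see Section 3). We count the irreducible de Rham factors of $N$ of the following three types:
\begin{itemize}
\item $a$ is the number of factors with holonomy $G_2$,
\item $b$ is the number of factors with holonomy $SU(d)$, $d\equiv3\bmod4$,
\item $c$ is the number of factors with holonomy $SU(d)$, $d\equiv1\bmod4$.
\end{itemize}

\begin{theorem}\label{holonomy}
Let $M$ be as in Theorem \ref{main}. Then each factor of $N$ has holonomy $SU(d)$, $Sp(d)$, $G_2$ or $Spin(7)$, and
\begin{equation}\label{bound}
a+2b+4\lfloor c/2\rfloor\leq k .
\end{equation}
Conversely, every quadruple $(a,b,c,k)$ of non-negative integers satisfying (\ref{bound}) is realized by such a manifold.
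\end{theorem}

\begin{remark}
\begin{enumerate}
\item Formula (\ref{dessai}) cannot be kept literally for $k>0$. It fails for $K3\times S^1$ for reasons of degree.
\item If the left hand side of (\ref{bound}) is positive then the $\alpha$-invariant of $N$ vanishes. By \cite{St92} the finite cover $N\times T^k$ of $M$ then admits positive scalar curvature although $M$ does not.
\end{enumerate}
\end{remark}

\heading{3}{Holonomy and the bundle of parallel spinors}

In this section and the next $(M,g)$ is Ricci-flat and not flat, and $\pi$ is torsion-free. We put $m:=\dim N>0$.

The group $\pi$ acts on $N\times\R^k$ by products of isometries, and the isometry group of $N$ is finite by Bochner's theorem. Since $N$ is compact, the action on $\R^k$ is proper. Its stabilizers are finite, hence trivial. So $B:=\R^k/\pi$ is a closed flat manifold and a classifying space for $\pi$. We obtain a fibre bundle
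$$q:M\longrightarrow B$$
which is locally a Riemannian product. Its fibres $N_z$, $z\in B$, are isometric to $N$. Let $V$ be the tangent bundle along the fibres.

We need twisted $KO$-theory (cf. \cite{DoKa70}, \cite{Ka88}). For a Euclidean vector bundle $E$ let $Cl(E)$ and $Cl^+(E)$ be the Clifford bundles with $e^2=-|e|^2$ and $e^2=|e|^2$, respectively. Their graded Morita classes are inverse to each other. Over a connected finite complex $X$ the Morita classes of bundles $\cA$ of real graded central simple algebras correspond bijectively to $\Z/8\times H^1(X;\Z/2)\times H^2(X;\Z/2)$. The class of $Cl(E)$ records the rank of $E$ modulo $8$, $w_1(E)$ and $w_2(E)$.

We write $KO(X;\cA)$ for the $K$-group of the graded algebra of sections of $\cA$. For $\cA=Cl(\R^m)$ it is $KO^{-m}(X)$. A family of odd self-adjoint $\cA$-linear Fredholm operators has an index in this group. In particular, a finite-dimensional bundle of graded right $\cA$-modules defines a class. This class is zero if the bundle has an odd self-adjoint $\cA$-linear automorphism.

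Assume that $N$ is $Spin$. By the Serre spectral sequence $w_1(V)$ and $w_2(V)$ come from $B$. Hence there are a bundle $\cA$ over $B$ and a bundle $\cS$ over $M$ of invertible graded $Cl(V)$-$q^*\cA$-bimodules. Up to a constant Morita equivalence $\cS|_{N_z}$ is the Clifford linear spinor bundle of $N_z$. By the Lichnerowicz formula the kernel $\cH_z$ of its Dirac operator consists of the parallel sections. These kernels form a bundle $\cH$ of graded $\cA$-modules, and the index of the family is
$$\ind(M):=[\cH]\in KO(B;\cA).$$

Since the fibres are simply-connected, two choices of $(\cA,\cS)$ differ by a Morita equivalence over $B$. So the vanishing of $\ind(M)$ does not depend on the choice. If $N=N'\times N''$ is a $\pi$-invariant Riemannian splitting then $M$ is a fibre product $M'\times_BM''$, and graded tensor products give
\begin{equation}\label{product}
\ind(M)=\ind(M')\cdot\ind(M'').
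\end{equation}

The following theorem is proved in Section 4.

\begin{theorem}\label{criterion}
Let $n\geq5$. Then $M$ is strongly scalar-flat if and only if $N$ is $Spin$ and $\ind(M)\neq0$.
\end{theorem}

To apply it we construct odd endomorphisms of $\cH$. Consider the real span of the volume forms of the $G_2$-factors and of the forms $\operatorname{Re}\Theta$, $\operatorname{Im}\Theta$, where $\Theta$ runs through holomorphic volume forms of the $SU(d)$-factors with $d\equiv3\bmod4$. This space is preserved by the isometries of $N$. It therefore defines a flat bundle $W$ over $B$ of rank $a+2b$. In the same way the $SU(d)$-factors with $d\equiv1\bmod4$ give a flat bundle $U$ of rank $2c$. All these forms are parallel and of odd degree. Hence they act on $\cH$ by Clifford multiplication as odd $\cA$-linear endomorphisms.

\begin{lemma}\label{clifford}
The elements of $W$ are self-adjoint and those of $U$ are skew-adjoint. For suitable Euclidean metrics on $W$ and $U$ the relations
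$$w^2=|w|^2,\qquad u^2=-|u|^2,\qquad wu=-uw\qquad(w\in W_z,\ u\in U_z)$$
hold on $\cH_z$.
\end{lemma}

\pf{Proof} The adjoint of Clifford multiplication by a real $d$-form is $(-1)^{d(d+1)/2}$ times this multiplication. Odd forms belonging to different factors anticommute. It remains to see that the square of a non-zero element belonging to one factor is a non-zero scalar. Its sign is then determined by the first statement.

The volume form of a $7$-manifold has square $1$. Next consider a factor with holonomy $SU(d)$. As a module over the Clifford algebra of this factor $\cS\otimes\C$ is a sum of copies of $\Lambda^{0,*}$. Parallel sections take values in the copies of $\Lambda^{0,0}\oplus\Lambda^{0,d}$. One of the forms $\Theta,\bar\Theta$ maps the first line isomorphically onto the second and annihilates the second. The other is its adjoint up to sign. Thus $(\lambda\Theta+\bar\lambda\bar\Theta)^2$ acts on both lines as the same non-zero constant times $|\lambda|^2$.\pfend

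\begin{proposition}\label{vanishing}
If $N$ is $Spin$ and $k<a+2b+4\lfloor c/2\rfloor$ then $\ind(M)=0$.
\end{proposition}

\pf{Proof} Isometries of $N$ permute the de Rham factors and preserve their holonomy types. By (\ref{product}) we may assume that $N$ has only the factors counted by $a$, $b$ and $c$. With $r:=a+2b$ we then have $m\equiv2c-r\bmod8$.

If $c\leq1$ then $k<r$. So $W$ has a nowhere vanishing section, and this is an odd self-adjoint automorphism of $\cH$.

Let $c\geq2$. For $w\in W_z$ and $u_1,u_2,u_3\in U_z$ put
$$F:=w+u_1\wedge u_2\wedge u_3,$$
where $\Lambda^3U\subset Cl(U)$ acts on $\cH$ by Lemma \ref{clifford}. This endomorphism is odd and self-adjoint, and
$$F^2=|w|^2+|u_1\wedge u_2\wedge u_3|^2 .$$
It is invertible unless $w=0$ and the $u_i$ are linearly dependent. This condition defines an algebraic subset of codimension $r+2c-2$ in each fibre of $W\oplus U\oplus U\oplus U$. Triangulate $B$ and let $B'$ be the $(r+2c-3)$-skeleton. A generic section avoids the subset over $B'$. Hence $\ind(M)$ restricts to zero on $B'$.

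If $c$ is odd then $B'=B$ by assumption. If $c$ is even then the remaining cells have dimension $j=r+2c-2$ or $j=r+2c-1$. Such a cell contributes $KO^{-m-j}(pt)$ to the relative group $KO(B,B';\cA)$. Since $m+j\equiv6$ or $7\bmod8$, these contributions vanish. So restriction to $B'$ is injective.\pfend

\pf{Proof of Theorem \ref{holonomy}} By Theorem \ref{criterion} the manifold $N$ is $Spin$ and $\cH\neq0$. Thus no factor has the full special orthogonal group as holonomy group. Berger's classification leaves the groups listed (cf. \cite{Be87}, Ch. 10). Inequality (\ref{bound}) follows from Proposition \ref{vanishing}.

We turn to the examples. Multiplying by a circle raises $k$ by one and keeps the index non-zero, as one sees by restricting to $B\times pt$. The quadruple $(0,0,0,0)$ is realized by $K3\times K3$. So it suffices to construct manifolds with non-zero index for $k=a+2b+4e$ and $c\in\{2e,2e+1\}$.

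{\it The base.} Let $B_0$ be a point and $E_0$ the trivial line bundle. Let $B_i$ be the projective bundle of $E_{i-1}\oplus\R$ over $B_{i-1}$, with tautological line bundle $E_i$. Each step is a flat circle bundle with isometric monodromy, so $B:=B_k$ is a flat manifold. We have
$$TB\cong E_0\oplus\ldots\oplus E_{k-1}\quad\text{and put}\quad E:=E_1\oplus\ldots\oplus E_k .$$
Projection to the summand $\R$ is a section of $E_i^*\cong E_i$ with one simple zero in each fibre of $B_i\to B_{i-1}$. Together these give a section $\sigma$ of $E$ with exactly one zero, which is transversal. Let $\iota:pt\to B$ be its inclusion.

{\it The fibres.} There is a closed simply-connected manifold with holonomy $G_2$ and an orientation reversing isometric involution (cf. \cite{Jo96}, \S4.2). For odd $d\geq3$ let $F_d\subset\C P^{d+1}$ be the Fermat hypersurface of degree $d+2$ with the Ricci-flat K\"ahler metric in the hyperplane class. It has holonomy $SU(d)$. Complex conjugation and a transposition of coordinates are commuting isometric involutions. They send a suitable $\Theta$ to $\bar\Theta$ and to $-\Theta$.

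We use these involutions as monodromy over $B$. Then a $G_2$-factor can contribute any prescribed real line bundle to $W$. Likewise a factor $F_3$ can contribute any sum of two line bundles to $W$, and a factor $F_5$ any such sum to $U$. Let $U_0$ be the rank $4$ bundle contributed by a pair of factors $F_5$. Every element of $\Lambda^3U_0$ is decomposable, so it acts as an odd self-adjoint operator whose square is the square of its norm. If $L$ is a sum of four line bundles and $U_0=L\otimes\det L$ then $\Lambda^3U_0\cong L$.

Now take $a$ copies of the $G_2$-manifold, $b$ copies of $F_3$ and $e$ pairs of copies of $F_5$, and distribute $E_1,\ldots,E_k$ among them in this way. We obtain a Ricci-flat manifold $M'\to B$ for which $\cH'$ is a bundle of graded $Cl^+(E)$-$\cA'$-bimodules. Let $M''\to B$ have fibre $F_5$ and $U''=E_k\oplus\R$. Then $\cH''$ is a bundle of graded $Cl(U'')$-$\cA''$-bimodules.

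{\it The index.} The ratio of the dimension of the space of parallel spinors to the rank of the spinor bundle is $1/8$ for $G_2$ and $2^{1-d}$ for $SU(d)$. Since $(\operatorname{rk}\cS)^2=2^m\operatorname{rk}\cA$ in general, we get
$$(\operatorname{rk}\cH')^2=2^k\operatorname{rk}\cA'\quad\text{and}\quad(\operatorname{rk}\cH'')^2=2^2\operatorname{rk}\cA''.$$
All algebras involved are graded central simple. Hence both bimodules are invertible.

The class $\ind(M')$ is represented by $\cH'$ with the endomorphism $\sigma$. This is invertible away from the zero of $\sigma$, and near the zero it is the Bott generator. So $\ind(M')=\pm\iota_!(1)$. For $M:=M'\times_BM''$ formula (\ref{product}) gives
$$\ind(M)=\pm\iota_!(\iota^*\ind(M''))=\iota_!(\alpha(F_5)).$$
Here $\alpha(F_5)\in KO^{-10}(pt)=\Z/2$ equals $h^{0,0}+h^{0,2}+h^{0,4}=1$ (cf. \cite{Hi74}).

Since $TB\oplus U''\cong E\oplus\R^2$, the bundle $Cl(TB)\hat\otimes\cA'\hat\otimes\cA''$ is Morita equivalent to a constant one. We can therefore push $\ind(M)$ forward along $B\to pt$, and the result is $\alpha(F_5)\neq0$. Thus $\ind(M)\neq0$, and $\ind(M')\neq0$ by (\ref{product}). The manifolds $M'$ and $M$ realize $c=2e$ and $c=2e+1$.\pfend

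\pf{Proof of Theorem \ref{main}} Let $\Omega$ be the $L^2$-orthogonal projection of the first Pontrjagin form of $N$ to the space of parallel $4$-forms. It is invariant under all isometries of $N$ and so defines a parallel form on $M$. We have $\Omega=\sum\Omega_i$, where $\Omega_i$ is the corresponding form of the factor $N_i$.

By Theorem \ref{holonomy} each $N_i$ has special holonomy. In each case $p_1(N_i)$ pairs non-trivially with a parallel form (cf. \cite{De01}, Prop. 3.3, and \cite{Jo96}, p. 333). Hence $\Omega_i\neq0$.

We claim that $\Omega_i^{l_i}\neq0$ for $l_i:=\lfloor\dim N_i/4\rfloor$. For $G_2$ we have $l_i=1$. For $Spin(7)$ the form $\Omega_i$ is a multiple of the self-dual Cayley form. In the other cases the Pontrjagin form, and therefore $\Omega_i$, has type $(2,2)$ for every parallel complex structure. So for $SU(d)$ it is a multiple of the square of the K\"ahler form. For $Sp(d)$ it is a multiple of the form $\omega_I^2+\omega_J^2+\omega_K^2$, whose $d$-th power is a volume form. This proves the claim.

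It follows that $\Omega^l\neq0$ for $l:=\sum l_i\geq1$. Put $\theta:=*\,\Omega^l$, using the Hodge operator of $M$. By (\ref{bound})
$$\deg\theta=n-4l=k+3a+2b+2c\leq4k+2.$$
When we integrate the Pontrjagin form against a parallel form we may replace it by $\Omega$, as one checks on a finite cover $N\times T^k$. Hence
$$\langle[\theta]\cdot e^{[\Omega]}\cdot p_1(M),\mu_M\rangle=\frac1{(l-1)!}\int_M\Omega^l\wedge*\,\Omega^l>0.$$
\pfend

\heading{4}{Relations to twisted bordism}

In this section we prove Theorem \ref{criterion}. We begin with the obstruction. The argument is a version of the dual Dirac method (cf. \cite{Ka88}, \cite{Ro83}).

\begin{proposition}\label{obstruction}
If $N$ is $Spin$ and $M$ admits a metric of positive scalar curvature then $\ind(M)=0$.
\end{proposition}

\pf{Proof} For $z\in B$ consider the universal cover
$$\tilde M_z:=\{(x,v)\in M\times T_zB\mid q(x)=\exp_z(v)\}\cong N_z\times T_zB$$
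and on it the bundle $\Lambda^*T_zB\,\hat\otimes\,\cS|_{N_z}$. We let $\xi\in T_zB$ act on $\Lambda^*T_zB$ by $\xi\wedge\,\cdot\,-i_\xi$. This makes the bundle a Clifford module over $\tilde M_z$. The self-adjoint operators $\gamma(\xi):=\xi\wedge\,\cdot\,+i_\xi$ anticommute with Clifford multiplication.

Let $h$ be any metric on $M$. We identify $(TM,h)$ with $(TM,g)$ by the positive symmetric isometry between them. Our bundle is a spinor bundle of $\tilde M_z$ with constant coefficients. So the Levi-Civita connection of $h$ lifts to a connection which commutes with $\cA_z$ and all $\gamma(\xi)$. Let $D^h_z$ be its Dirac operator. The function $v:\tilde M_z\to T_zB$ is proper, and its differential is bounded independently of $z$. The Lichnerowicz formula gives for $\epsilon>0$
$$(D_z^h+\epsilon\gamma(v))^2\geq\nabla^*\nabla+\tfrac14\,scal_h+\epsilon^2|v|^2-C_h\,\epsilon,$$
where $C_h$ is locally bounded in $h$. Hence the odd self-adjoint operators $D_z^h+\epsilon\gamma(v)$ have compact resolvent. For nearby $z$ the covers are canonically identified and the functions $v$ differ by constants. So the operators form a continuous family over $B$. By homotopy invariance its index in $KO(B;\cA)$ is independent of $h$ and $\epsilon$.

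For $h=g$ the square is the sum of the squared Dirac operator of $N_z$ and a harmonic oscillator. The kernel of the latter is spanned by $e^{-\epsilon|v|^2/2}\in\Lambda^0$. Thus the index is $[\cH]$. If $scal_h>0$ and $\epsilon$ is small then all the operators are invertible.\pfend

For the existence part we use bordism. If $N$ is $Spin$ let $R=MSpin$ and $R^0=ko$, and let $u$ be the twist on $B$ which induces the first two normal Stiefel-Whitney classes of $M$. Otherwise let $R=MSO$ and $R^0=H\Z$, and let $u$ record $w_1(M)$ only. Then $M$ has a class $[M]$ in the twisted bordism group $R_n(B;u)$. Let $R_n^+(B;u)$ be the subgroup represented by manifolds of positive scalar curvature. We use the following results.

\begin{enumerate}
\item[(A)] For $n\geq5$, $M$ admits positive scalar curvature if $[M]\in R^+_n(B;u)$ (cf. \cite{GrLa80}, \cite{HeJo20}, \S2).
\item[(B)] (Stolz-Jung, cf. \cite{RoSt01}, \cite{Fue13}) Let $X$ be a closed connected manifold of dimension $n\geq5$. Suppose $X$ is $Spin$ with zero class in $ko_n(B\pi_1X)$, or oriented with non-$Spin$ universal cover and zero class in $H_n(B\pi_1X;\Z)$. Then $X$ admits positive scalar curvature.
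\item[(C)] (\cite{ABP67}, \cite{Wa60}) At the prime $2$ there is a splitting $R\simeq R^0\vee\bigvee_{i\geq1}R^i$ of finite type, where $R\to R^0$ is the usual orientation. For $MSpin$ each $R^i$, $i\geq 1$, is a positive suspension of $ko$, $ko\langle2\rangle$ or $H\Z/2$. For $MSO$ it is a positive suspension of $H\Z$ or $H\Z/2$.
\item[(D)] At the prime $2$ the twisted orientation $R_*(-;u)\to R^0_*(-;u)$ has a section $s$ which is a transformation of twisted homology theories. For $MSpin$ this follows from the twisted Anderson-Brown-Peterson splitting of Hebestreit-Joachim (\cite{HeJo20}, \S5). For $MSO$ it follows from (C), applied to the Thom space of a line bundle.
\item[(E)] (\cite{St94}) At the prime $2$ the kernel of $\Omega_*^{Spin}(Z)\to ko_*(Z)$ consists, for any complex $Z$, of the classes $P\to Q\to Z$, where $P\to Q$ is an ${\mathbb H}P^2$-bundle with structure group $PSp(3)$.
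\end{enumerate}

We need a twisted counterpart of (B). This is a case of a conjecture of Stolz (cf. \cite{HeJo20}), and we include a proof of what we use.

Call a bordism class over $Z$ {\it fibred} if it is a sum of classes $P\to Q\to Z$, where $P\to Q$ is a smooth bundle of closed manifolds with a fibrewise metric of positive scalar curvature. Shrinking the fibres shows that $P$ admits positive scalar curvature. A $2$-local class is called fibred if an odd multiple is. For a finite spectrum $Y$ a map $Y\to R$ is a reduced bordism class of a Spanier-Whitehead dual of $Y$, so the notion applies to such maps.

In the next two statements everything is localized at $2$. Cohomology has coefficients $\Z/2$, and $\mathfrak A$ is the Steenrod algebra. Each $H^*(R^i)$ is a cyclic $\mathfrak A$-module. Let $d_i$ be the degree of its generator.

\begin{lemma}\label{cells}
For $i\geq1$ there are a finite spectrum $Y_i$ with a single bottom cell, of dimension $d_i$, and a fibred map $y_i:Y_i\to R$ such that $H^*(R^0\wedge Y_i)\cong H^*(R^i)$ as $\mathfrak A$-modules and $y_i$ restricts on the bottom cell to a generator of $\pi_{d_i}(R^i)$.
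\end{lemma}

\pf{Proof} Let $R=MSpin$. We omit the suspensions and recall that $H^*(ko\wedge Y)\cong\mathfrak A\otimes_{\mathfrak A(1)}H^*(Y)$, where $\mathfrak A(1)$ is generated by $Sq^1$ and $Sq^2$.

For $ko$ take the sphere. For $H\Z/2$ take a finite spectrum whose cohomology is free of rank one over $\mathfrak A(1)$ (cf. \cite{DaMa81}), together with its bottom cohomology class. The cohomology of $ko\langle2\rangle$ is $\mathfrak A/\mathfrak ASq^3$ on a generator $x$ of degree $2$. Up to degree $6$ it has the basis
$$x,\quad Sq^1x,\quad Sq^2x,\quad Sq^2Sq^1x,\quad Sq^2Sq^2x,\quad Sq^4x.$$
In a minimal cell structure take the $5$-skeleton and one $6$-cell on which $Sq^2Sq^2x$ is non-zero. This subspectrum has cohomology $\mathfrak A(1)/\mathfrak A(1)Sq^3$, as required. In all three cases we get a map $y_i:Y_i\to R^i\to R$. Its composite with $R\to ko$ is zero, so $y_i$ is fibred by (E).

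Let $R=MSO$. For $H\Z$ take the sphere. Every oriented bordism class of positive dimension contains a manifold of positive scalar curvature \cite{GrLa80}, and so is fibred. For $H\Z/2$ take $Y_i=S^{d_i}\cup_2e^{d_i+1}$ and any extension $y_i$ of the generator.

The maps $Y_i\to MSO$ form Wall's bordism group ${\mathcal W}_{d_i+1}$ of manifolds with a map to $S^1$ inducing $w_1$ (cf. \cite{At61}). The ring ${\mathcal W}_*$ embeds into the unoriented bordism ring. It is generated by complex projective spaces, Dold manifolds $S^j\times_{\Z/2}\C P^l$ with $j$ odd and $l>0$ even, and their mapping tori for a reflection of $S^j$ (cf. \cite{Wa60}). Each generator is a bundle of complex projective spaces with isometric structure group, and its map to $S^1$ factors through the base. Taking products and sums we see that all classes of positive degree are fibred.\pfend

\begin{proposition}\label{splitting}
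Every element of $R_n(B;u)$ is the sum of a fibred class and a class in the image of $s$.
\end{proposition}

\pf{Proof} Let $Y_0$ be the sphere spectrum and $y_0$ the unit. Over a point $s$ is given by a map $R^0\to R$ which preserves the unit. Consider
$$\Phi:\bigvee_{i\geq0}R^0\wedge Y_i\xrightarrow{\ s\wedge y_i\ }R\wedge R\longrightarrow R .$$
The pull-back of the generator of $H^*(R^i)$ has the value $\delta_{ij}$ on the bottom cell of $R^0\wedge Y_j$. Since each $H^*(R^0\wedge Y_j)$ is cyclic, $\Phi^*$ is onto modulo $\mathfrak A$-decomposables. So $\Phi^*$ is onto. By Lemma \ref{cells} both sides have the same finite dimension in each degree. Hence $\Phi$ is a $2$-local equivalence.

Twisted bordism is a module over untwisted bordism. So for spaces over $B$ the same formula defines a transformation of homology theories
$$\bigoplus_{i\geq0}(R^0\wedge Y_i)_*(-;u)\xrightarrow{\ s\ }\bigoplus_{i\geq0}(R\wedge Y_i)_*(-;u)\xrightarrow{\ y_i\ }R_*(-;u).$$
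It is bijective for a point and therefore for $B$.

It remains to see that for $i\geq1$ multiplication by $y_i$ produces fibred classes. Let $Z'$ be a finite complex which is a suspension of $Y_i$, and let $Z'\wedge Z\to S^t$ be a duality map. Represent $y_i$ by $P\to Q\to Z$ as above, and the given class by a twisted manifold $X\to B\times Z'$. Their product is represented by the transversal preimage of a point other than the base point under
$$X\times P\longrightarrow X\times Q\longrightarrow Z'\wedge Z\longrightarrow S^t.$$
We may arrange transversality on $X\times Q$. Then the preimage is a bundle over a submanifold of $X\times Q$ with the same fibres as $P\to Q$, and its map to $B$ factors through the base.\pfend

\pf{Proof of Theorem \ref{criterion}} One direction is Proposition \ref{obstruction}. For the other assume that $N$ is not $Spin$ or that $\ind(M)=0$. By (A) it suffices to show that $[M]$ vanishes in $R_n(B;u)/R_n^+(B;u)$ after localization at each prime.

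{\it The prime $2$.} By Proposition \ref{splitting} we have $[M]=s(x)+x'$ with $x'$ fibred. We show that $x=0$. If $N$ is not $Spin$ then $x$ lies in the twisted homology group of $B$ in degree $n>k$, which is zero.

Let $N$ be $Spin$. Sending a twisted $Spin$-manifold to the class of its Dirac operator defines a transformation $\Delta$ from $R_*(-;u)$ to Kasparov's twisted $KO$-homology. Over a point it is the $\alpha$-invariant. For a fibre bundle the Dirac class of the total space pushes forward to the Kasparov product of the index of the vertical Dirac family with the Dirac class of the base (cf. \cite{CoSk84}, \cite{Ka88}). Hence $\Delta[M]=0$ by assumption, and $\Delta(x')=0$ by the Lichnerowicz formula. So $\Delta(s(x))=0$.

Over a point $\Delta\circ s$ is the map $ko_*\to KO_*$, which is bijective in degrees $\geq0$. By induction over skeleta $\Delta\circ s$ is bijective for $B$ in degrees $\geq k$. Thus $x=0$.

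{\it Odd primes.} We use a transfer argument as in \cite{KwSc90}. Let $L\subset\pi$ be the normal subgroup of finite index which acts trivially on $N$ and by translations on $\R^k$. For an odd prime $p$ the preimage in $\pi$ of a Sylow $p$-subgroup of $\pi/L$ defines covers $M_p\to M$ and $B_p\to B$. Their degree $\nu$ is prime to $p$.

The cover $N\times T^k\to M_p$ has odd degree. So $M_p$ is orientable, and it is $Spin$ if $N$ is. If $N$ is not $Spin$ we note that $H_n(B_p;\Z)=0$. If $N$ is $Spin$ then $\ind(M_p)$ is the pull-back of $\ind(M)$ and vanishes. As above the class of $M_p$ in $ko_n(B_p)\cong KO_n(B_p)$ is then zero. In both cases $M_p$ admits positive scalar curvature by (B).

Let $\tau$ be the endomorphism of $R_n(B;u)$ which replaces $X\to B$ by $X\times_BB_p$. It preserves $R_n^+(B;u)$, and $\tau[M]=[M_p]$ lies in this subgroup. The covering is trivial over each cell of $B$. So $\tau-\nu$ lowers the skeletal filtration and is nilpotent. Hence $\tau$ is invertible on the $p$-localized quotient, and $[M]$ vanishes there.\pfend

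\begin{finalremark}
\begin{enumerate}
\item We do not know whether Theorem \ref{first} holds if $\pi$ has torsion. For finite groups this is closely related to the conjecture of Botvinnik-McInnes {\rm\cite{BoMc99}} that locally irreducible strongly scalar-flat manifolds have special holonomy. For arbitrary $\pi$ our results give the following. If $M$ is Ricci-flat and not flat, $n\geq5$ and the first real Pontrjagin class vanishes, then every finite cover of $M$ with torsion-free fundamental group admits positive scalar curvature.
\item A closed Ricci-flat manifold of dimension $\leq4$ with infinite fundamental group is flat. So the assumption $n\geq5$ in Theorems \ref{first} and \ref{main} only serves to exclude simply-connected $4$-manifolds, which we leave open.
\end{enumerate}
\end{finalremark}

\begin{thebibliography}{DoKa70}
\bibitem[ABP67]{ABP67} D.W. Anderson, E.H. Brown and F.P. Peterson, {\it The structure of the Spin cobordism ring}, Ann. of Math. 86 (1967), 271--298.
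\bibitem[At61]{At61} M.F. Atiyah, {\it Bordism and cobordism}, Proc. Cambridge Philos. Soc. 57 (1961), 200--208.
\bibitem[Be87]{Be87} A.L. Besse, {\it Einstein manifolds}, Springer (1987).
\bibitem[BoMc99]{BoMc99} B. Botvinnik and B. McInnes, {\it On rigidly scalar-flat manifolds}, arXiv:math/9911023.
\bibitem[ChGr71]{ChGr71} J. Cheeger and D. Gromoll, {\it The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Diff. Geom. 6 (1971), 119--128.
\bibitem[CoSk84]{CoSk84} A. Connes and G. Skandalis, {\it The longitudinal index theorem for foliations}, Publ. RIMS 20 (1984), 1139--1183.
\bibitem[DaMa81]{DaMa81} D.M. Davis and M. Mahowald, {\it $v_1$- and $v_2$-periodicity in stable homotopy theory}, Amer. J. Math. 103 (1981), 615--659.
\bibitem[De01]{De01} A. Dessai, {\it On the topology of scalar-flat manifolds}, Bull. London Math. Soc. 33 (2001), 203--209; arXiv:math/0006149.
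\bibitem[DoKa70]{DoKa70} P. Donovan and M. Karoubi, {\it Graded Brauer groups and $K$-theory with local coefficients}, Publ. Math. IHES 38 (1970), 5--25.
\bibitem[F\"u13]{Fue13} S. F\"uhring, {\it A smooth variant of Baas-Sullivan theory and positive scalar curvature}, Math. Z. 274 (2013), 1029--1046.
\bibitem[Fu93]{Fu93} A. Futaki, {\it Scalar-flat closed manifolds not admitting positive scalar curvature metrics}, Invent. Math. 112 (1993), 23--29.
\bibitem[GrLa80]{GrLa80} M. Gromov and H.B. Lawson, {\it The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980), 423--434.
\bibitem[HeJo20]{HeJo20} F. Hebestreit and M. Joachim, {\it Twisted spin cobordism and positive scalar curvature}, J. Topol. 13 (2020), 1--58; arXiv:1311.3164.
\bibitem[Hi74]{Hi74} N. Hitchin, {\it Harmonic spinors}, Adv. Math. 14 (1974), 1--55.
\bibitem[Jo96]{Jo96} D. Joyce, {\it Compact Riemannian $7$-manifolds with holonomy $G_2$. II}, J. Diff. Geom. 43 (1996), 329--375.
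\bibitem[Ka88]{Ka88} G.G. Kasparov, {\it Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. 91 (1988), 147--201.
\bibitem[KwSc90]{KwSc90} S. Kwasik and R. Schultz, {\it Positive scalar curvature and periodic fundamental groups}, Comment. Math. Helv. 65 (1990), 271--286.
\bibitem[Ro83]{Ro83} J. Rosenberg, {\it $C^*$-algebras, positive scalar curvature, and the Novikov conjecture}, Publ. Math. IHES 58 (1983).
\bibitem[RoSt01]{RoSt01} J. Rosenberg and S. Stolz, {\it Metrics of positive scalar curvature and connections with surgery}, Surveys on surgery theory, Vol. 2, Ann. of Math. Stud. 149 (2001), 353--386.
\bibitem[ScWr21]{ScWr21} T. Schick and D.J. Wraith, {\it Non-negative versus positive scalar curvature}, J. Math. Pures Appl. 146 (2021), 218--232.
\bibitem[St92]{St92} S. Stolz, {\it Simply connected manifolds of positive scalar curvature}, Ann. of Math. 136 (1992), 511--540.
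\bibitem[St94]{St94} S. Stolz, {\it Splitting certain $MSpin$-module spectra}, Topology 33 (1994), 159--180.
\bibitem[To25]{To25} T. Tony, {\it Ricci-flat manifolds, parallel spinors and the Rosenberg index}, SIGMA 21 (2025), 072.
\bibitem[Wa60]{Wa60} C.T.C. Wall, {\it Determination of the cobordism ring}, Ann. of Math. 72 (1960), 292--311.
\end{thebibliography}
\end{document}
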